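\documentclass[aps,prx,onecolumn,amsmath,amssymb]{revtex4-1}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\pd}{\partial}
\newcommand{\pf}{\noindent$\bigtriangleup$ Proof. }
\newcommand{\epf}{$\bigtriangledown$\medskip}

\begin{document}

\title{McMillan lattices as integrable approximations of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The symmetric McMillan map is an exactly integrable approximation of a general
standard-form map near an elliptic fixed point, but only through second order.
Higher orders of perturbation theory give approximate invariants with no
integrable thin-lens system behind them. We remove this restriction by passing
to products of McMillan maps. We exhibit lattices with any number of McMillan
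lenses that share one biquadratic invariant, solve them in elementary functions,
and prove that their twist coefficients can be prescribed at will.

It follows that every approximate invariant of order $n$ of an area-preserving
map is the truncation of an exact rational invariant of a lattice with at most
$(2n+1)(n+3)$ McMillan lenses, which reproduces the map through order $n$. The
quadratic growth of this number is optimal. At a generic resonance $l/m$ with
$m\ge4$ the construction reaches order $m-3$, and no birational map with a
rational invariant does better. With analytic lenses, every order is reached for
nonresonant maps in any number of degrees of freedom. We also show that a single
Suris lens generically reaches third order.
\end{abstract}

\maketitle

%=====================================================================
\section{Introduction}

A typical nonlinear symplectic map has no exact invariant, and much of what is
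known about it comes from comparison with a nearby {\it integrable} system. In
accelerator physics it matters whether that system is itself a {\it lattice},
that is, a sequence of linear optics and nonlinear lenses. The Birkhoff normal
form is integrable at every order but does not come with such a realization.
Kick factorization~\cite{Irwin,Rangarajan} produces a lattice at every order but
does not provide an invariant.

The map of McMillan~\cite{McMillan} has both properties. Zolkin, Nagaitsev and
Morozov~\cite{ZNM} showed that it approximates a general map of the form
$q'=p$, $p'=-q+f(p)$ in the first two orders of perturbation theory, and so
reproduces the leading twist coefficient. They also observed that the
correspondence ends there, and related this to the classification of integrable
forces by Suris~\cite{Suris}. The second-order model was solved completely in
Ref.~\cite{III} and extended to round beams in Ref.~\cite{II}. Later work
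constructs invariants of arbitrary order~\cite{GeomI,GeomII,LXHN}, but these are
conserved only approximately. The same is true of lattices derived from
symplectic integrators~\cite{Baturin}. Other exactly integrable designs, with a
few thin lenses per period~\cite{DP,Danilov} or with distributed
nonlinearity~\cite{DN}, form families with finitely many essential parameters.
Such a family cannot match all twist coefficients of a given map, whatever
coordinates are used.

Here we prove that products of McMillan maps give exactly integrable
approximations of {\it every} order (Theorem~\ref{th:main}). The target need not
be in standard form or reversible. The key step is a three-lens cell whose
invariant does not depend on the strength of the cell. Cells of different
strengths can therefore be chained without loss of integrability, and each one
contributes a free parameter to the dependence of tune on amplitude.

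Several ingredients are classical. The cell is a composition of involutions of
the type used by Quispel, Roberts and Thompson~\cite{QRT}. Recurrences that stay
solvable with an arbitrary function of the step number are known in the theory of
linearizable mappings~\cite{RGSM}. Ours is of this kind, and we do not claim the
recurrence alone as new. We also use Birkhoff normal forms~\cite{Arnold}, Irwin's
factorization, and Turaev's approximation theorem~\cite{Turaev}. To our knowledge,
the new results are the realization of arbitrary twist by integrable thin-lens
lattices, the approximation theorems that follow from it, and their sharpness.

Section~\ref{sec:def} defines the lattices and Section~\ref{sec:solve} solves
them. Section~\ref{sec:tune} shows how to prescribe the rotation number.
Section~\ref{sec:PT} contains the approximation theorems for small and large
amplitudes, and Section~\ref{sec:ext} treats higher dimensions.
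Appendix~\ref{app:match} supplies the changes of coordinates, and
Appendix~\ref{app:res} proves the obstruction at resonances.

%=====================================================================
\section{McMillan lattices}\label{sec:def}

A {\it thin lens} is a kick $(q,p)\mapsto(q,p+F(q))$. We call it a
{\it McMillan lens} if
\begin{equation}\label{eq:force}
F(q)=-\frac{Bq^2+Eq+\Xi}{Aq^2+Bq+\Gamma}.
\end{equation}
A {\it McMillan lattice} is a finite composition of such lenses and affine
symplectic maps, which represent linear optics and orbit offsets. We always
require the reference orbit to avoid the poles of the lenses. Put
$S_F(q,p)=(p,-q+F(p))$. A kick equals $S_F\circ S_0^3$, and the maps $S_F$ with
affine $F$ generate the affine symplectic group. Hence a McMillan lattice is the
same thing as a finite product of symmetric McMillan maps. Only nonlinear lenses
are counted below.

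We need just two forces of the form (\ref{eq:force}):
\[
\frac{c}{q}\qquad\text{and}\qquad\frac{2\,(\alpha+c\,q)}{1+q^2}.
\]
Up to affine optics, the first is the McMillan sextupole of Ref.~\cite{ZNM}. The
second is a focusing McMillan octupole with an additional even term.

Fix $\alpha>0$. For real $c$, define the {\it cell} $T_c:(x,y)\mapsto(x',y')$ by
\begin{equation}\label{eq:cell}
w=y+\frac{c}{x},\qquad
x'=-x+\frac{2\,(\alpha+c\,w)}{1+w^2},\qquad
y'=-w+\frac{c}{x'} .
\end{equation}
It consists of a sextupole kick, a kick of the second type in the conjugate
variable, the linear map $-\mathrm{id}$, and another sextupole kick. It is
symplectic and fixes the point $(\alpha,0)$. In a chain
\begin{equation}\label{eq:core}
T=T_{c_N}\circ\dots\circ T_{c_1}
\end{equation}
neighboring sextupoles merge, so $T$ has at most $2N+1$ lenses. We call $T$ a
{\it core}.

Throughout, $z=(q,p)$, $X_h=(\pd_ph,-\pd_qh)$, and $\exp X_h$ is the time-one
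map of the Hamiltonian $h$. With $q-ip=\sqrt{2I}\,e^{i\psi}$, the twist map
$\exp X_{h(I)}$ advances $\psi$ by $h'(I)$. Rotation numbers are taken modulo
one.

%=====================================================================
\section{Solving the equations of motion}\label{sec:solve}

Consider the function
\begin{equation}\label{eq:K}
K=x^2y^2+(x-\alpha)^2,
\end{equation}
which is the Morse Hamiltonian in the canonical variables $\log x$ and $xy$. On
the domain
\[
\Omega=\{K<\alpha^2\}=\left\{0<x<\frac{2\alpha}{1+y^2}\right\}
\]
define
\[
\kappa=\sqrt{\alpha^2-K},\qquad J=\alpha-\kappa,\qquad
W=x(1+y^2)-\alpha-i\kappa y=\alpha-\frac{\kappa^2}{x}-i\kappa y .
\]
The two expressions for $W$ agree because $\kappa^2=2\alpha x-x^2(1+y^2)$.

\noindent$\bullet$ {\it Action-angle variables.} The same identity gives
\[
|W|^2=-\kappa^2(1+y^2)+\alpha^2+\kappa^2y^2=K=J\,(2\alpha-J).
\]
Put
\[
Z=\sqrt{\frac{2}{\alpha+\kappa}}\;W=\sqrt{2J}\,e^{i\psi},
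\]
and identify $Z$ with the point $(q,p)$ for which $q-ip=Z$. Then $Z$ is an
analytic diffeomorphism of $\Omega$ onto the disc $J<\alpha$. Its inverse is
\begin{equation}\label{eq:param}
x=\frac{\kappa^2}{\alpha-\sqrt K\cos\psi},\qquad
y=-\frac{\sqrt K}{\kappa}\,\sin\psi .
\end{equation}
Along the Hamiltonian flow of $K$ we have $\dot x=2x^2y$ and
$\dot y=-2\,\mathrm{Re}\,W$, so
\[
\dot W=2\kappa^2y+2i\kappa\,\mathrm{Re}\,W=2i\kappa W .
\]
Thus $\dot\psi=2\kappa=\dd K/\dd J$. Therefore $(\psi,J)$ are canonical, $Z$ is
symplectic, and $\Omega$ has area $2\pi\alpha$.

\noindent$\bullet$ {\it Conservation of $K$.} Substitute $y=w-c/x$ in
(\ref{eq:K}). This shows that $x$ is a root of
\[
(1+w^2)X^2-2(\alpha+cw)X+c^2+\kappa^2=0 .
\]
By (\ref{eq:cell}), $x'$ is the other root. Hence
\begin{equation}\label{eq:vieta}
x\,x'\,(1+w^2)=c^2+\kappa^2,\qquad
\frac1x+\frac1{x'}=\frac{2(\alpha+cw)}{c^2+\kappa^2}.
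\end{equation}
In particular $x'>0$, so no orbit in $\Omega$ meets a pole. Since
$(x'y')^2=(x'w-c)^2$, we get $K(x',y')=K(x,y)$ for every $c$.

\noindent$\bullet$ {\it Phase advance.} In terms of $w$,
\[
W=\alpha-i\kappa w-\frac{\kappa(\kappa-ic)}{x},\qquad
W'=\alpha+i\kappa w-\frac{\kappa(\kappa+ic)}{x'} .
\]
Using (\ref{eq:vieta}),
\[
\frac{W}{\kappa-ic}+\frac{W'}{\kappa+ic}
=\frac{2\kappa(\alpha+cw)}{c^2+\kappa^2}-\kappa\left(\frac1x+\frac1{x'}\right)=0 .
\]
So the cell multiplies $W$ by $-(\kappa+ic)/(\kappa-ic)$. We have proved the
following.

\begin{proposition}\label{pr:core}
For all real $c_1,\dots,c_N$, the core (\ref{eq:core}) preserves $K$ and
$\Omega$. It acts by $J'=J$, $\psi'=\psi+2\pi\nu(J)$, where
\begin{equation}\label{eq:nu}
2\pi\nu(J)=\sum_{j=1}^N\left[\pi+2\arctan\frac{c_j}{\alpha-J}\right].
\end{equation}
\end{proposition}

%=====================================================================
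\section{Amplitude-frequency dependence}\label{sec:tune}

It is convenient to label a cell by its phase advance $\mu$ at zero amplitude,
and to use a new amplitude variable $u$:
\[
c=-\alpha\cot\frac\mu2,\qquad u=\frac{J}{2\alpha-J}\in[0,1).
\]
Then $\kappa=\alpha(1-u)/(1+u)$, and the multiplier of the cell becomes
$e^{i\mu}(1+ue^{-i\mu})/(1+ue^{i\mu})$. Its phase is
\begin{equation}\label{eq:Theta}
\Theta(\mu,u)=\mu+2\sum_{k\ge1}\frac{(-u)^k}{k}\,\sin k\mu ,
\end{equation}
and $2\pi\nu=\sum_j\Theta(\mu_j,u)$. We allow all real $\mu$, with the
convention that a cell with $\mu\in2\pi\Z$ is omitted.

\begin{proposition}\label{pr:tune}
Let $\theta(J)$ be a smooth real function and put $\theta_0=\theta(0)$. The
following hold modulo $2\pi$.
\begin{itemize}
\item[(a)] Let $N\ge1$ and $\theta_0\notin\pi\Z$. For every sufficiently small
$\alpha$ there is a core of at most $N$ cells with
$2\pi\nu(J)=\theta(J)+\Oo(J^N)$.
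\item[(b)] If more cells are allowed, the same is true for every $\alpha>0$ and
every $\theta_0$.
\item[(c)] For any $J_*<\alpha$ and any $r$, there are cores for which $2\pi\nu$
is arbitrarily close to $\theta$ in $C^r[0,J_*]$.
\end{itemize}
\end{proposition}

\pf
(a) Substitute $J=2\alpha u/(1+u)$ and write
$\theta=\theta_0+\sum_{k=1}^{N-1}t_ku^k+\Oo(u^N)$. Each $t_k$ tends to zero with
$\alpha$. By (\ref{eq:Theta}), we have to solve
\begin{equation}\label{eq:moments}
\sum_{j=1}^N\mu_j=\theta_0,\qquad
\frac{2(-1)^k}{k}\sum_{j=1}^N\sin k\mu_j=t_k\quad(1\le k<N).
\end{equation}
When all $t_k$ vanish, the equally spaced phases
\begin{equation}\label{eq:flat}
\mu_j=\frac{\theta_0+\pi(2j-N-1)}{N}
\end{equation}
are a solution. Up to nonzero factors in its rows, the Jacobian matrix of
(\ref{eq:moments}) is $[\cos k\mu_j]$ with $0\le k<N$. Since $\cos k\mu$ is a
polynomial of degree $k$ in $\cos\mu$, its determinant is a nonzero multiple of
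$\prod_{i<j}(\cos\mu_i-\cos\mu_j)$. At the point (\ref{eq:flat}), a factor can
vanish only if $\mu_i+\mu_j\in2\pi\Z$, and this forces $\theta_0\in\pi\Z$. The
inverse function theorem now solves (\ref{eq:moments}) for all small $t_k$.

(b) By the same argument, the left sides of (\ref{eq:moments}) cover a ball
around $(\pi/2,0,\dots,0)$. For a large integer $s$ and a suitable integer $l$,
this ball contains $(\theta_0+2\pi l,t_1,\dots,t_{N-1})/s$. Repeat the
corresponding core $s$ times.

(c) By the Weierstrass theorem, we may assume that $\theta=\sum_{k\ge0}t_ku^k$ is
a polynomial in $u$. Put $\rho(\mu)=\sum_{k\ge0}(-1)^kt_k\cos k\mu$. For odd $N$,
take
\[
\mu_j=\mu_j^0+\frac{\rho(\mu_j^0)}{N},\qquad \mu_j^0=\frac{2\pi j}{N}.
\]
Then $\sum_j\Theta(\mu_j^0,u)=\pi(N+1)\in2\pi\Z$. Taylor's formula gives
\[
2\pi\nu=\frac1N\sum_j\pd_\mu\Theta(\mu_j^0,u)\,\rho(\mu_j^0)+\Oo(1/N).
\]
As $N\to\infty$, this Riemann sum tends to
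\[
\frac1{2\pi}\int_0^{2\pi}\Big[1+2\sum_{k\ge1}(-u)^k\cos k\mu\Big]\rho(\mu)\,\dd\mu
=\sum_{k\ge0}t_ku^k .
\]
The limit and the error estimate hold with all $u$-derivatives, uniformly on
compact subsets of $[0,1)$.
\epf

For the phases (\ref{eq:flat}), the product of the multipliers can be evaluated
in closed form:
\[
e^{2\pi i\nu}=e^{i\theta_0}\,\frac{1+u^Ne^{-i\theta_0}}{1+u^Ne^{i\theta_0}} .
\]
This is an integrable nonlinear lattice whose first $N-1$ twist coefficients
vanish. It is the analog of a maximally flat phase-difference network in filter
theory (see Ref.~\cite{Darlington} for such networks).

%=====================================================================
\section{McMillan lattices and perturbation theory}\label{sec:PT}

Let $M$ be a smooth area-preserving map defined near the origin. Assume that
$M(0)=0$ and that $a=\mathrm{Tr}\,DM(0)=2\cos2\pi\nu_0$ satisfies $|a|<2$. We
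count orders as in Ref.~\cite{ZNM}. A map $L$ {\it approximates $M$ to order
$n\ge1$} if
\[
L(z)=M(z)+\Oo(|z|^{n+2}).
\]
An {\it approximate invariant of order $n$} is a polynomial $\K^{(n)}$ of degree
at most $n+2$ that starts with a positive definite quadratic form and satisfies
\[
\K^{(n)}\circ M=\K^{(n)}+\Oo(|z|^{n+3}).
\]
By Birkhoff's theorem~\cite{Arnold}, one exists whenever
\begin{equation}\label{eq:nonres}
k\,\nu_0\notin\Z\qquad(1\le k\le n+2).
\end{equation}

\subsection{Small amplitudes}

\subsubsection{A single lens}

Before adding lenses, we note that one order can be gained without them, by
using the frequency of a Suris force~\cite{Suris} as a fitting parameter.

\begin{proposition}\label{pr:suris}
Let $M=S_f$ with $f(p)=ap+f_2p^2+f_3p^3+f_4p^4+\dots$. If
$f_2\,a\,(a+1)(a^2+a-1)\ne0$, then $M$ is approximated to third order by an
integrable map of the same form.
\end{proposition}

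\pf
Let $t(q)=\tan(\sqrt\sigma\,q)/\sqrt\sigma$. This function is real for all real
$\sigma$, and $t(q)=q$ when $\sigma=0$. Put $P=t(p)$, $Q=t(q)$, and
\[
F(P)=\frac{aP-BP^2}{1+BP+AP^2},\qquad
\K=\frac{P^2-aPQ+Q^2+BPQ(P+Q)+(A+\sigma)P^2Q^2}{(1+\sigma P^2)(1+\sigma Q^2)} .
\]
For fixed $P$, the equation $\K=\mathrm{const}$ is quadratic in $Q$. Vieta's
formulas give
\[
t(q_1+q_2)=\frac{Q_1+Q_2}{1-\sigma Q_1Q_2}=F(P).
\]
Since $\K$ is symmetric, it is an invariant of the standard-form map with the
force $t^{-1}\circ F\circ t$.

Write $F=aP+F_2P^2+F_3P^3+F_4P^4+\dots$. The coefficients $F_2$ and $F_3$ are
arbitrary, and
\[
B=-\frac{F_2}{a+1},\qquad A=\frac{F_2^2}{a(a+1)}-\frac{F_3}{a},\qquad
F_4=\frac{F_2\,[(2a+1)F_3-F_2^2]}{a(a+1)} .
\]
We have $t^{-1}\circ F\circ t=F+\frac\sigma3\,(p^3F'-F^3)+\Oo(p^5)$, so the
matching conditions are
\[
f_2=F_2,\qquad f_3=F_3+\frac\sigma3\,a(1-a^2),\qquad
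f_4=F_4+\frac\sigma3\,f_2(2-3a^2).
\]
Their solution is
\[
\sigma=3\,\frac{f_2\,[(2a+1)f_3-f_2^2]-a(a+1)f_4}{f_2\,a\,(a+1)(a^2+a-1)} .
\]
\epf

For the quadratic H\'enon map, $\sigma=-3/[a(a+1)(a^2+a-1)]$. The new denominator
vanishes at $\nu_0=1/5$ and $2/5$. All four parameters have now been used, and
the second twist coefficient, which enters at fourth order, is still not
controlled.

\subsubsection{Arbitrary order}

\begin{theorem}\label{th:main}
Let $\K^{(n)}$ be an approximate invariant of order $n$ of $M$. There is a
McMillan lattice $L$ with at most $(2n+1)(n+3)$ lenses, and a rational function
$\K$ regular at the origin, such that
\[
\K\circ L=\K,\qquad L=M+\Oo(|z|^{n+2}),\qquad \K=\K^{(n)}+\Oo(|z|^{n+3}).
\]
The lattice has elementary action-angle variables near the origin, and its
rotation number is given by (\ref{eq:nu}). If polynomial lenses are also allowed,
then $3(n+3)$ lenses suffice and $\K$ is a polynomial.
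\end{theorem}

\pf
Put $N=\lfloor n/2\rfloor+1$, so that $n+1\le2N\le n+2$. Lemma~\ref{le:nf}
provides a local symplectic map $\Phi$ and polynomials $h$, $\chi$ with
\[
\Phi^{-1}\circ M\circ\Phi=\exp X_{h(I)}+\Oo(|z|^{n+2}),\qquad
\K^{(n)}\circ\Phi=\chi(I)+\Oo(|z|^{n+3}).
\]
Since $|a|<2$, we have $h'(0)\notin\pi\Z$. By Proposition~\ref{pr:tune}(a), there
are $\alpha>0$ and a core $T$ with $2\pi\nu(J)=h'(J)+\Oo(J^N)$. It has at most
$2N+1\le n+3$ lenses, and
\[
Z\circ T\circ Z^{-1}=\exp X_{h(I)}+\Oo(|z|^{2N+1}),\qquad 2N+1\ge n+2 .
\]

By Lemma~\ref{le:kick}, there is a lattice $C$ with $n+3$ polynomial lenses that
agrees with $\Phi\circ Z$ through degree $n+1$ at the point $(\alpha,0)$. We call
it the {\it matching section}. By Lemma~\ref{le:sext}, each of its lenses may be
replaced by $n$ McMillan sextupoles without changing these Taylor coefficients.
With either version of $C$, set
\[
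L=C\circ T\circ C^{-1}.
\]
Then $L=M+\Oo(|z|^{n+2})$. The number of lenses is at most $3(n+3)$ in the first
version and $2n(n+3)+n+3$ in the second. The function $K\circ C^{-1}$ is an exact
invariant, polynomial in the first version and rational in the second. The chart
$Z\circ C^{-1}$ gives the action-angle variables.

Finally, choose a polynomial $G$ with $G(I(2\alpha-I))=\chi(I)+\Oo(I^{N+1})$, and
put $\K=G(K\circ C^{-1})$. Since $\dd K$ vanishes at $(\alpha,0)$ and
$2N+2\ge n+3$,
\[
\K=\chi(I\circ\Phi^{-1})+\Oo(|z|^{n+3})=\K^{(n)}+\Oo(|z|^{n+3}).
\]
\epf

The converse is immediate. Suppose that $L$ approximates $M$ to order $n$ and has
a smooth invariant that starts with a positive definite quadratic form. The
Taylor polynomial of degree $n+2$ of this invariant is then an approximate
invariant of $M$. Thus the approximate invariants of Refs.~\cite{ZNM,GeomI}, with
any choice of their free constants, are {\it exactly} the truncated invariants of
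approximating McMillan lattices. In particular, a H\'enon map with irrational
$\nu_0$ has integrable McMillan approximations of all orders.

The stated number of lenses uses a small $\alpha$. By
Proposition~\ref{pr:tune}(b), any $\alpha$ may be chosen at the cost of more
cells. With polynomial matching sections, $C$ is a global diffeomorphism. The
region $C(\Omega)$ of regular motion then has the arbitrarily large area
$2\pi\alpha$.

\subsubsection{Number of lenses and resonances}

Theorem~\ref{th:main} is sharp in two respects.

\begin{proposition}
For almost every Taylor polynomial of $M$ of degree $n+1$, a McMillan lattice that
approximates $M$ to order $n$ has at least $n(n+7)/10$ lenses.
\end{proposition}

\pf
Take a lattice with $s$ lenses that fixes the origin, and center the coordinates
on the reference orbit at each element. Each force becomes
$(a_1t+a_2t^2)/(1+b_1t+b_2t^2)$. Move all linear maps to the end of the lattice.
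Each lens then acts along some direction of the plane, which adds one parameter.
So the Taylor polynomial of the lattice depends smoothly on $5s+3$ parameters.
Taylor polynomials of degree $n+1$ of symplectic maps form a manifold of
dimension
\[
3+\sum_{k=3}^{n+2}(k+1)=3+\frac{n(n+7)}{2}.
\]
If $10s<n(n+7)$, the lattices reach only a set of measure zero.
\epf

Now let $\nu_0=l/m$ in lowest terms, with $m\ge4$. In suitable analytic
symplectic coordinates, $M$ has the resonant normal form~\cite{Arnold}
\begin{equation}\label{eq:resnf}
M=R\circ\exp X_h+\Oo(|z|^m),\qquad
h=\sum_{2\le k\le m/2}h_k(\xi\eta)^k+b\,\xi^m+\bar b\,\eta^m .
\end{equation}
Here $R$ is the rotation by $2\pi\nu_0$, $\xi=q-ip$ and $\eta=q+ip$. Call the
resonance {\it generic} if $b\ne0$ and, in addition, $h_2\ne0$ for $m\ge5$, or
$|h_2|\ne2|b|$ for $m=4$.

\begin{theorem}\label{th:res}
At a generic resonance $l/m$ with $m\ge4$, the map $M$ is approximated to order
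$m-3$ by an integrable McMillan lattice. It is not approximated to order $m-2$ by
any birational area-preserving map that is regular at the origin and has a
nonconstant rational invariant.
\end{theorem}

The first statement follows from Theorem~\ref{th:main} and (\ref{eq:nonres}). The
second is proved in Appendix~\ref{app:res}. It allows invariants that are
degenerate, or even indeterminate, at the origin.

\subsection{Large amplitudes}

Agreement of Taylor series says nothing at finite amplitude. There we use
Turaev's theorem~\cite{Turaev}: a smooth symplectic embedding of an open disc can
be approximated in $C^r$, on any compact subset, by compositions of polynomial
H\'enon-like maps. These compositions need not be integrable. For integrable
targets we can make them so.

\begin{theorem}\label{th:large}
Let $D$ be a closed disc centered at the origin, and let $\Phi$ be a smooth
symplectic embedding of a neighborhood of $D$. Let
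$M=\Phi\circ\exp X_{h(I)}\circ\Phi^{-1}$ with $h$ smooth. For every $r\ge1$, the
map $M$ is a $C^r$ limit on $\Phi(D)$ of McMillan lattices that are regular there
and have exact nonconstant rational invariants.
\end{theorem}

\pf
Take a slightly larger closed disc $D_1$ in the domain of $\Phi$, and take
$\alpha>\max_{D_1}I$. By Proposition~\ref{pr:tune}(c), choose a core $T$ such that
$Z\circ T\circ Z^{-1}$ is $C^r$-close to $\exp X_{h(I)}$ on $D_1$. Keep $T$ fixed.
By Turaev's theorem and Lemma~\ref{le:sext}, there are McMillan lattices $C_1$ and
$C_2$, regular on $D_1$, that are arbitrarily $C^r$-close there to $\Phi$ and
$Z^{-1}$. Their inverses are then close to $\Phi^{-1}$ and $Z$ on the images of
any smaller disc. Hence
\[
L=C_1\circ C_2^{-1}\circ T\circ C_2\circ C_1^{-1}
\]
is close to $M$ on $\Phi(D)$. It preserves $K\circ C_2\circ C_1^{-1}$.
\epf

For example, the theorem applies to a truncated resonant normal form of any
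order, on every closed invariant disc around the elliptic point that lies inside
its innermost separatrix.

%=====================================================================
\section{Extensions and generalizations}\label{sec:ext}

\noindent$\bullet$ {\bf Higher dimensions.} With $d\ge2$ degrees of freedom, a
thin lens is a kick $p\mapsto p-\nabla V(q)$. Uncoupled cores are not enough,
because they produce no cross-detuning. We couple the planes by letting the
strength of a cell depend on the other actions.

\begin{theorem}\label{th:dim}
Let $M$ be a smooth symplectic map near a fixed point $0\in\mathbb R^{2d}$, with
eigenvalues $e^{\pm2\pi i\nu_j}$, $\nu_j\in\mathbb R$. Assume that
$\sum_jk_j\nu_j\notin\Z$ for all integer vectors with $0<\sum_j|k_j|\le n+2$. Then
$M$ is approximated to order $n$ by a finite composition of affine symplectic maps
and thin lenses that has $d$ independent polynomial invariants in involution. The
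lens potentials are elementary functions, analytic near the reference orbit.
\end{theorem}

\pf
Put $N=\lfloor n/2\rfloor+1$. By Birkhoff's theorem, $M$ is conjugate through
order $n$ to $\exp X_h$, where $h$ is a polynomial of degree at most $N$ in the $d$
actions. Use coordinates $(x,y)$ in the first plane. Let $(\psi_j,I_j)$,
$j=2,\dots,d$, be the harmonic action-angle variables of the other planes
$(q_j,p_j)$, and write $\mathbf I=(I_2,\dots,I_d)$.

{\it Coupled cell.} For $\gamma\in\mathbb R$ and $\lambda\in\mathbb R^{d-1}$, put
$c=\gamma+\lambda\cdot\mathbf I$ and
\[
H_1=-c\,\log(x/\alpha),\qquad H_2=-2\alpha\arctan y-c\,\log(1+y^2).
\]
Apply, in this order, $\exp X_{H_1}$, $\exp X_{H_2}$, the map
$(x,y)\mapsto(-x,-y)$, and $\exp X_{H_1}$ again. All $I_j$ are conserved, and the
first plane is transformed by $T_c$. By (\ref{eq:vieta}), the angle $\psi_j$
changes by
\[
-\lambda_j\log\frac{x\,x'(1+w^2)}{\alpha^2}
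=-\lambda_j\log\frac{c^2+\kappa^2}{\alpha^2}.
\]
The chart $Z$ does not depend on $c$. In this chart the cell is therefore the
time-one map of $\pi J+g(J,c)$, where
\[
g(J,c)=-\int_0^c\log\frac{s^2+\kappa^2}{\alpha^2}\,\dd s,\qquad
\pd_Jg=2\arctan\frac c\kappa .
\]
An even number of cells gives the time-one map of the sum of the corresponding
functions $g$.

{\it Reduction to thin lenses.} For a function $\theta(x)$ with $|\theta|<\pi$,
\[
\exp X_{\theta I_j}=\exp X_{\tan(\theta/2)\,q_j^2/2}\circ
\exp X_{\sin\theta\,p_j^2/2}\circ\exp X_{\tan(\theta/2)\,q_j^2/2}.
\]
Indeed, both sides preserve $x$ and rotate $(q_j,p_j)$ by $\theta(x)$. Being
symplectic, they can differ only by a shift of $y$ that depends on $x$ alone. This
shift is zero, as one sees at $q_j=p_j=0$. Each factor on the right is generated
by a function of commuting linear coordinates, so it is a thin lens between linear
maps. The same holds with $y$ in place of $x$. We can always arrange that $\theta$
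vanishes on the reference orbit, by splitting off a linear rotation. Thus
$\exp X_{H_1}$ and $\exp X_{H_2}$ are finite products of linear maps and lenses of
the required kind.

{\it Arbitrary normal form.} Let $\mathcal P$ be the space of polynomials in
$(J,\mathbf I)$ of degree at most $N$, modulo constants. Let
$\mathcal S\subset\mathcal P$ be the set of Taylor polynomials of the functions
$g(J,\gamma+\lambda\cdot\mathbf I)$. Suppose that a linear functional $\Lambda$ on
$\mathcal P$ vanishes on $\mathcal S$. Differentiating in $(\gamma,\lambda)$ at
zero gives
\[
\Lambda\big(\mathbf I^{\mathbf m}\,\pd_c^kg(J,0)\big)=0
\]
for all multi-indices $\mathbf m$ and all $k\ge|\mathbf m|$. For $s\ge1$, the
derivative $\pd_c^{2s+1}g(J,0)$ is a nonzero multiple of $(\alpha-J)^{-2s}$. The
function $(\alpha-J)^{-2}$ is a local coordinate at $J=0$ and does not vanish
there. So any $N+1$ consecutive powers of it span all Taylor polynomials of degree
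$N$ in $J$. Hence $\Lambda=0$, and $\mathcal S$ spans $\mathcal P$.

The set $\mathcal S$ contains $0$ and is a smooth image of a connected parameter
space. Therefore the derivatives of its parametrization, taken at various points,
also span $\mathcal P$. By the inverse function theorem, sums of $\dim\mathcal P$
elements of $\mathcal S$ cover an open set. Since $g$ is odd in $c$, we have
$\mathcal S=-\mathcal S$, so sums of $2\dim\mathcal P$ elements cover a
neighborhood of zero. By repetition, every element of $\mathcal P$, and in
particular $h$, is a sum of an even number of elements of $\mathcal S$.

Conjugate the resulting chain of cells by the polynomial matching section $C$ of
Lemma~\ref{le:kick}, as in Theorem~\ref{th:main}. The invariants are
$K\circ C^{-1}$ and $I_j\circ C^{-1}$, $j=2,\dots,d$.
\epf

\noindent$\bullet$ {\bf Limitations.} Beyond third order our approximations use
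several lenses, and we make no claim about higher orders with a single lens. The
core has no islands. Theorems~\ref{th:main} and~\ref{th:large} therefore do not
estimate the dynamical aperture, for which the low-order models of
Refs.~\cite{ZNM,III} remain useful. The potentials in Theorem~\ref{th:dim} are not
required to satisfy Laplace's equation. Theorem~\ref{th:res} leaves the
third-integer resonance open.

%=====================================================================
\section{Summary}

The second-order limit on integrable McMillan approximations comes from using a
single lens. A chain of the cells (\ref{eq:cell}) conserves the invariant
(\ref{eq:K}) for all strengths, and its rotation number (\ref{eq:nu}) can be given
any finite Taylor expansion. Together with a matching section, it turns every
approximate invariant of a planar map into the exact invariant of a McMillan
lattice that agrees with the map to the same order. The number of lenses has the
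optimal growth rate, and the order reached at a generic resonance with $m\ge4$ is
the highest possible for rationally integrable birational maps. The construction
also approximates integrable maps at finite amplitudes, and it extends to any
number of degrees of freedom.

%=====================================================================
\appendix
\section{Normal form and matching section}\label{app:match}

The following facts are standard, and we include proofs to fix the orders and the
number of lenses. We use the fact that a symplectic map equal to
$\mathrm{id}+\Oo(|z|^{k-1})$, with $k\ge3$, has the form
$\mathrm{id}+X_g+\Oo(|z|^k)$ for a homogeneous polynomial $g$ of degree $k$.

\begin{lemma}\label{le:nf}
Let $\K^{(n)}$ be an approximate invariant of order $n$ of a planar map $M$. There
are an analytic local symplectic map $\Phi$ fixing the origin, and polynomials
$h$, $\chi$ with $\chi'(0)>0$, such that
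\[
\K^{(n)}\circ\Phi=\chi(I)+\Oo(|z|^{n+3}),\qquad
\Phi^{-1}\circ M\circ\Phi=\exp X_{h(I)}+\Oo(|z|^{n+2}).
\]
\end{lemma}

\pf
The first equation is the Birkhoff normal form of the {\it Hamiltonian}
$\K^{(n)}$, which has no resonances in one degree of freedom. Put
$\tilde M=\Phi^{-1}\circ M\circ\Phi$. Since $\chi'(0)>0$, we have
$I\circ\tilde M=I+\Oo(|z|^{n+3})$. In particular, the linear part of $\tilde M$ is
a rotation.

Suppose that $\tilde M=\exp X_{h(I)}+\Oo(|z|^{k-1})$ for some $k$ with
$3\le k\le n+2$. Then
$\exp(-X_{h(I)})\circ\tilde M=\mathrm{id}+X_g+\Oo(|z|^k)$. The terms of degree $k$
in $I\circ\tilde M-I$ give $\{I,g\}=0$. So $g$ is a multiple of $I^{k/2}$ for even
$k$ and is zero for odd $k$. Add $g$ to $h$ and continue by induction.
\epf

\begin{lemma}[after Irwin~\cite{Irwin}]\label{le:kick}
Every smooth local symplectic map $\Psi$ of $\mathbb R^{2d}$ agrees through degree
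$n+1$, at a given point, with a finite composition of affine symplectic maps and
polynomial thin lenses. For $d=1$, it is enough to use $n+3$ lenses whose forces
contain only the degrees $2,\dots,n+1$.
\end{lemma}

\pf
After composing with affine maps, we may assume that
$\Psi=\mathrm{id}+\Oo(|z|^2)$. Choose linear forms $\ell_1,\dots,\ell_s$ whose
$(n+2)$-th powers span the homogeneous polynomials of degree $n+2$. In the plane,
any $n+3$ pairwise nonproportional forms will do. By differentiation, the powers
$\ell_i^k$ span the homogeneous polynomials of degree $k$ for every $k\le n+2$.
Consider
\[
E=\exp X_{V_1(\ell_1)}\circ\dots\circ\exp X_{V_s(\ell_s)},\qquad V_i(t)=\Oo(t^3).
\]
Each factor is a thin lens between two linear maps, because any nonzero linear
form can be taken as a canonical coordinate.

Start with all $V_i=0$. If $E^{-1}\circ\Psi=\mathrm{id}+X_g+\Oo(|z|^k)$, with $g$
homogeneous of degree $k$, write $g=\sum_ia_i\ell_i^k$ and add $a_it^k$ to $V_i$.
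This changes $E$ by $X_g+\Oo(|z|^k)$, so it removes the error of degree $k-1$.
Repeat for $k=3,\dots,n+2$.
\epf

\begin{lemma}\label{le:sext}
Let $F(t)=\sum_{k=0}^{n-1}a_kt^{k+2}$. For each $\varepsilon>0$ there are numbers
$\lambda_j$ such that
\[
F_\varepsilon(t)=\sum_{j=1}^n\frac{\lambda_j\,t^2}{1-\varepsilon j\,t}
\]
agrees with $F$ through degree $n+1$. As $\varepsilon\to0$, we have
$F_\varepsilon\to F$ with all derivatives on compact sets. Up to affine optics,
the kick $F_\varepsilon$ is a product of $n$ McMillan sextupoles.
\end{lemma}

\pf
The Vandermonde system $\sum_j\lambda_j(\varepsilon j)^k=a_k$, $0\le k<n$, has a
solution with $\lambda_j=\Oo(\varepsilon^{1-n})$. Then
\[
F_\varepsilon-F=\sum_j\frac{\lambda_j(\varepsilon j)^n\,t^{n+2}}{1-\varepsilon j\,t}
=\Oo(\varepsilon).
\]
Each term of $F_\varepsilon$ is an affine function plus a simple pole, and kicks
in the same variable add.
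\epf

\section{Obstruction at resonances}\label{app:res}

We prove the second part of Theorem~\ref{th:res}. It rests on the classical
principle that a birational map of infinite order cannot preserve a pencil of
curves of genus at least two~\cite{Veselov}. We show that the resonant term forces
such curves.

Suppose that $L$ is birational, regular at the origin, equal to $M+\Oo(|z|^m)$,
and has a nonconstant rational invariant $\K$. Since $R$ commutes with the flow of
$h$, Eq.~(\ref{eq:resnf}) gives
\begin{equation}\label{eq:Lm}
L^m=\exp X_{mh}+\Oo(|z|^m).
\end{equation}
The quartic part of $h$ is nonzero, so $L^m$ is the identity plus a nonzero cubic
term and higher terms. Hence $L$ has infinite order.

\noindent$\bullet$ {\it Scaling.} Treat $\xi$ and $\eta$ as independent complex
variables, and put $\xi=\varepsilon^2U$, $\eta=\varepsilon^{m-2}V$. Then
$h=\varepsilon^{2m}(h_*+\Oo(\varepsilon))$, where
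\[
h_*=h_2U^2V^2+b\,U^m\quad(m\ge5),\qquad
h_*=h_2U^2V^2+b\,U^4+\bar b\,V^4\quad(m=4).
\]
The remainder in (\ref{eq:Lm}) is $\Oo(\varepsilon^{2m})$, so it contributes
$\Oo(\varepsilon^{m+2})$ to $U$ and $V$. Thus, uniformly on compact sets,
\begin{equation}\label{eq:scaled}
L^m(U,V)=(U,V)+\beta\,\varepsilon^m(\pd_Vh_*,-\pd_Uh_*)+\Oo(\varepsilon^{m+1}),
\end{equation}
with a constant $\beta\ne0$.

The affine curve $\Gamma=\{h_*=1\}$ is smooth by Euler's identity. For $m\ge5$ it
is birational to $h_2Y^2=1-bU^m$, where $Y=UV$. It is then irreducible of genus
$\lfloor(m-1)/2\rfloor\ge2$. For $m=4$, genericity means that the binary form
$h_*$ has distinct roots. The projective closure of $\Gamma$ is then a smooth
quartic, of genus three.

\noindent$\bullet$ {\it Leading part of the invariant.} Near the origin, $\K$ is a
quotient of holomorphic functions of $(\xi,\eta)$. Let $\Sigma$ be the union of
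the zero sets of their lowest-order parts under the scaling. Uniformly on compact
sets disjoint from $\Sigma$,
\[
\K=\varepsilon^e\,(\K_*(U,V)+\Oo(\varepsilon)),
\]
where $\K_*\ne0$ is a weighted homogeneous rational function of weight $e$. The
set $\Sigma$ is a finite union of closures of scaling orbits, so it meets $\Gamma$
in finitely many points.

The invariance of $\K$ and (\ref{eq:scaled}) give $\{\K_*,h_*\}=0$. Hence $\K_*$
is a nonzero constant on $\Gamma$. By homogeneity, it is locally a constant
multiple of $h_*^{e/(2m)}$. If $e=0$, then $\K_*$ is constant. Subtracting this
constant from $\K$ gives a new invariant with $e>0$. We may therefore assume that
$e\ne0$, and then $\dd\K_*\ne0$ along $\Gamma\setminus\Sigma$.

\noindent$\bullet$ {\it Genus of the level curves.} From the compact Riemann
surface of $\Gamma$, remove small open discs around the points of $\Sigma$ and the
points at infinity. What remains is a compact connected surface $\Gamma_0$ with
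boundary, of the same genus. Fix a small $\varepsilon$. By the implicit function
theorem, for all $t$ near the value $\K_*(\Gamma)$, the smooth part of the level
curve $\K=\varepsilon^et$ contains a diffeomorphic copy of $\Gamma_0$. So
uncountably many level curves of $\K$ have an irreducible component of geometric
genus at least two.

On all but finitely many level curves, $L$ permutes the components by birational
maps. A curve of genus at least two has a finite automorphism group, by Hurwitz's
theorem. So each of the components just found, with finitely many exceptions, is
fixed pointwise by some iterate of $L$. One iterate must serve for infinitely many
of them, and that iterate is the identity. This contradicts the infinite order of
$L$. \epf

\begin{thebibliography}{99}

\bibitem{Irwin} J.~Irwin, ``A multi-kick factorization algorithm for nonlinear
maps,'' SSC Report No.~228 (1989).

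\bibitem{Rangarajan} G.~Rangarajan, ``Symplectic completion of symplectic jets,''
J. Math. Phys. {\bf 37}, 4514 (1996).

\bibitem{McMillan} E.~M.~McMillan, ``A problem in the stability of periodic
systems,'' in {\it Topics in Modern Physics: A Tribute to Edward U. Condon}
(Colorado Associated University Press, 1971), pp.~219--244.

\bibitem{ZNM} T.~Zolkin, S.~Nagaitsev, and I.~Morozov, ``Dynamics of McMillan
mappings I. McMillan multipoles,'' arXiv:2405.05652.

\bibitem{Suris} Yu.~B.~Suris, ``Integrable mappings of the standard type,''
Funct. Anal. Appl. {\bf 23}, 74 (1989).

\bibitem{III} T.~Zolkin, S.~Nagaitsev, I.~Morozov, and S.~Kladov, ``Dynamics of
McMillan mappings III. Symmetric map with mixed nonlinearity,'' arXiv:2410.10380.

\bibitem{II} T.~Zolkin, B.~Cathey, and S.~Nagaitsev, ``Dynamics of McMillan
mappings II. Axially symmetric map,'' Nonlinear Dyn. {\bf 113}, 20253 (2025).

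\bibitem{GeomI} T.~Zolkin, S.~Nagaitsev, I.~Morozov, and S.~Kladov, ``Geometry of
almost-conserved quantities in symplectic maps. Part I: Perturbation theory,''
arXiv:2505.07223.

\bibitem{GeomII} T.~Zolkin, S.~Nagaitsev, I.~Morozov, and S.~Kladov, ``Geometry of
almost-conserved quantities in symplectic maps. Part II: Recovery of approximate
invariant,'' arXiv:2505.07224.

\bibitem{LXHN} Y.~Li, D.~Xu, Y.~Hao, and S.~Nagaitsev, ``Construction of
approximate invariants across nonlinear resonances,'' arXiv:2610.06462.

\bibitem{Baturin} S.~S.~Baturin, ``Hamiltonian preserving nonlinear optics,''
arXiv:1908.03520.

\bibitem{DP} V.~V.~Danilov and E.~A.~Perevedentsev, ``Analytical 1D method of
increasing the dynamic aperture in storage rings,'' in {\it Proc. EPAC'96},
MOP006L.

\bibitem{Danilov} V.~Danilov, ``Practical solutions for nonlinear accelerator
lattice with stable nearly regular motion,'' Phys. Rev. ST Accel. Beams {\bf 11},
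114001 (2008).

\bibitem{DN} V.~Danilov and S.~Nagaitsev, ``Nonlinear accelerator lattices with
one and two analytic invariants,'' Phys. Rev. ST Accel. Beams {\bf 13}, 084002
(2010).

\bibitem{QRT} G.~R.~W.~Quispel, J.~A.~G.~Roberts, and C.~J.~Thompson, ``Integrable
mappings and soliton equations,'' Phys. Lett. A {\bf 126}, 419 (1988).

\bibitem{RGSM} A.~Ramani, B.~Grammaticos, J.~Satsuma, and N.~Mimura,
``Linearizable QRT mappings,'' J. Phys. A {\bf 44}, 425201 (2011).

\bibitem{Arnold} V.~I.~Arnold, {\it Mathematical Methods of Classical Mechanics},
2nd ed. (Springer, 1989), Appendix~7.

\bibitem{Turaev} D.~Turaev, ``Polynomial approximations of symplectic dynamics and
richness of chaos in non-hyperbolic area-preserving maps,'' Nonlinearity {\bf 16},
123 (2003).

\bibitem{Darlington} S.~Darlington, ``Realization of a constant phase
difference,'' Bell Syst. Tech. J. {\bf 29}, 94 (1950).

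\bibitem{Veselov} A.~P.~Veselov, ``Integrable maps,'' Russian Math. Surveys
{\bf 46}, 1 (1991).

\end{thebibliography}

\end{document}
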